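\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label = (\alph*)}

\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
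\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Affine monoids of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M32, 14M27; Secondary 14R20, 14J26, 13A18}
\keywords{Algebraic monoid, group embedding, invariant valuation, Demazure root, finite generation, Cox ring}

\begin{abstract}
We describe the normal affine algebraic monoids with an arbitrary connected group $G$ of invertible elements by finite sets of valuations subject to explicit inequalities. We prove that all such sets give monoids if and only if $G$ has no nontrivial characters or an integer $m(G)$, read off from the weights of the unipotent radical, is at most one. This classifies the monoids for all groups of corank at most two and for infinite families of groups in each higher corank.
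\end{abstract}

\maketitle

\section{Introduction}

An affine monoid is a normal irreducible affine variety $X$ equipped with a morphism $X\times X\to X$ that is associative and has a unity. Its invertible elements form a connected affine algebraic group $G$, open in $X$. The corank of $X$, or of $G$, is the codimension of a maximal torus in $G$. We work over an algebraically closed field $\KK$ of characteristic zero and refer to~\cite{Pu, Ri, Vi} for the general theory.

Reductive monoids are classified in~\cite{Vi, Ri}. Monoid structures on $\AA^3$ are listed in~\cite{ABZ} in the commutative case and in~\cite{AAZ} in general.

Extending~\cite{DZ} and~\cite{Bi}, Zaitseva~\cite[Theorem~1]{Za} proved that a monoid of corank one is a toric variety $X_\sigma$ with comultiplication
\[
\chi^u \mapsto \chi^u \otimes \chi^u\, (1 \otimes \chi^{e} + \chi^{e'} \otimes 1)^{\langle p_0, u\rangle},
\]
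where $e,e'$ are Demazure roots attached to a ray generator $p_0$ of $\sigma$, and that all such data occur. For a fixed group this says that a monoid is given by finitely many further generators $p$ of $\sigma$. They satisfy $\langle p,e\rangle\ge0$ and $\langle p,e'\rangle\ge0$, are positive on a common character of the group, and are otherwise arbitrary.

Nistiuk and Zaitseva~\cite{NZ} obtained the same description for active groups, that is, for solvable groups whose unipotent radical has linearly independent weights. Pezzini~\cite{Pe} classified the embeddings of those homogeneous spaces of non-reductive groups that are spherical under a Levi subgroup. For monoids this again means that the weights are independent.

In this paper $G$ is an arbitrary connected affine algebraic group. Let $c(G)$ be the number of independent linear relations among the weights of a maximal torus on the unipotent radical. Put $m(G)=c(G)-1$ if some nonzero relation has nonnegative coefficients, and $m(G)=c(G)$ otherwise. In Theorem~\ref{main} we show that every monoid is given by a finite set of valuations satisfying explicit inequalities, which generalize those for Demazure roots. If $m(G)\le1$, then every such set gives a monoid, exactly as in corank one. If $m(G)\ge2$, this is false, unless $G$ has no nontrivial characters. So we find all groups for which a classification of this form holds. They include all groups of corank two, and Theorem~\ref{corank2} spells out the answer in that case. The monoids need no longer be toric. For $m(G)\ge2$ finite generation remains a condition on the set of valuations, and we do not give a criterion for it. Proposition~\ref{universal} shows that it involves the section rings of all effective divisors on smooth projective rational varieties of dimension $m(G)$.

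The use of invariant valuations goes back to Luna and Vust~\cite{LV}, and sorting them by their restrictions to a field of invariants follows Knop~\cite{Kn1}. For $c(G)\le1$ the finite generation statement also follows from Knop's theorem~\cite{Kn2} on varieties of complexity one. The main work is in the case $c(G)=2$, where we need a criterion for a rational surface to have a finitely generated Cox ring (Proposition~\ref{surface}). Its proof uses Artin's contraction theorem in the way that Testa, V\'arilly-Alvarado and Velasco~\cite{TVV} do for surfaces with big anticanonical class. The negative part rests on Zariski's example of a section ring that is not finitely generated; a related reduction to blow-ups appears in~\cite{GHPS} for toric vector bundles.

\section{Semidirect products and their weights}
\label{groups}

Write $G=U\leftthreetimes L$, where $U$ is the unipotent radical and $L$ is reductive. Let $T\subseteq L$ be a maximal torus with character lattice $\fX(T)$. Denote by $V_\alpha$ the root subgroups of $L$ and by $V^+$, $V^-$ the subgroups generated by the positive and the negative ones. Put $S=U\leftthreetimes T$ and $V=V^-\times V^+$. The set $\Omega=V^-SV^+\cong V\times S$ is open in $G$, and we identify $\KK(S)$ with $\KK(G)^V$. If $G$ is solvable, then $G=S=\Omega$.

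Decompose the Lie algebra of $U$ into simple $L$-modules, $\fu=\bigoplus\fu_n$, so that $[\fu,\fu_n]\subseteq\bigoplus_{n'>n}\fu_{n'}$. We call the $\fu_n$ the \emph{summands}. Choose a basis $\xi_1,\dots,\xi_k$ of $\fu$ consisting of weight vectors of the summands, with weights $\chi_1,\dots,\chi_k$. Define $x_i,x_i'\in\KK[S]$ by writing an element of $S$ as
\[
\exp\Bigl(\sum x_i\xi_i\Bigr)\cdot t=t\cdot\exp\Bigl(\sum x_i'\xi_i\Bigr),\qquad x_i'=x_i/\chi_i(t).
\]
Let $M=\ZZ^k\oplus\fX(T)$ and $N_\QQ=\Hom(M,\QQ)$. For $u=(a,\lambda)\in M$ put $\chi^u=x_1^{a_1}\cdots x_k^{a_k}\lambda(t)$.

\begin{definition}
The lattice of \emph{relations} is $\Lambda=\{a\in\ZZ^k\mid\sum a_i\chi_i=0\}\subseteq M$. Its rank is denoted by $c(G)$. We put $m(G)=c(G)-1$ if $\Lambda\cap\ZZ^k_{\ge0}\ne0$, and $m(G)=c(G)$ otherwise.
\end{definition}

\begin{example}
Active groups and reductive groups have $c(G)=0$, and groups of corank one have $m(G)=0$. A Borel subgroup of $\GL_n$ has $m(G)=\binom{n-1}{2}$. The group $\GG_a^3\leftthreetimes\KK^\times$ with weights $1,1,-1$ and the group $\mathfrak{sl}_2\leftthreetimes\GL_2$ have $c(G)=2$ and $m(G)=1$.
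\end{example}

A function $f$ has \emph{weight} $(\lambda,\lambda')$ if $f(t_1gt_2)=\lambda(t_1)\lambda'(t_2)f(g)$ for $t_1,t_2\in T$. The weights of $x_i$, $x_i'$ and $\lambda\in\fX(T)$ are $(\chi_i,0)$, $(0,-\chi_i)$ and $(\lambda,\lambda)$. Hence the field $F=\KK(S)^{T\times T}$ is the function field of the torus $\Spec\KK[\Lambda]$. Fix a splitting $M=\Lambda\oplus M'$. The weight vectors in $\KK(S)$ are the products $f\chi^u$ with $f\in F^\times$ and $u\in M'$.

We use the following locally nilpotent derivations of $\KK[S]$. Left and right multiplications by $\exp(\KK\xi_i)$ give $\delta_i$ and $\delta_i'$. For a root $\alpha$, conjugation of the factor $g\in U$ in $gt$ by $V_\alpha$ gives $\delta_\alpha$, and conjugation of the factor $g\in U$ in $tg$ by $V_{-\alpha}$ gives $\delta_\alpha'$. Let $\Delta$ consist of all $\delta_i,\delta_i'$ and of the nonzero $\delta_\alpha,\delta'_\alpha$ with $\alpha>0$.

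Each $\delta\in\Delta$ annihilates $\fX(T)$ and has a \emph{degree} $e_\delta\in M$, meaning that $\chi^{-e_\delta}\delta$ commutes with $T\times T$. For $\delta=\delta_i,\ \delta_i',\ \delta_\alpha,\ \delta'_\alpha$ we take, respectively,
\[
\chi^{e_\delta}=1/x_i,\quad 1/x_i',\quad x_i/x_j,\quad x_j'/x_i',
\]
where in the last two cases $i,j$ are fixed indices with $\chi_j=\chi_i+\alpha$.

\section{Preliminaries on valuations and finite generation}

\subsection{Valuations and derivations}
\label{val}
All valuations below are \emph{geometric}: they are nonnegative rational multiples of $\ord_E$, where $E$ is a prime divisor on a normal model of the field. This class is preserved by restriction to subfields and by monomial extension, with rational values, to purely transcendental extensions; see~\cite[Appendix~B]{Ti}.

The \emph{order} of a derivation $\delta$ at a valuation $v$ is
\[
\ord_v\delta=\inf_{f\ne0}v(\delta f/f).
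\]
It is enough to let $f$ run over a subalgebra with the given field of fractions. Let $v$ be a positive multiple of $\ord_E$. By \emph{local coordinates} for $v$ we mean local coordinates $f_1,\dots,f_n$ at a general point of $E$ such that $f_1$ is an equation of $E$. Every $df/f$ is a combination of the $df_j/f_j$ with coefficients in the valuation ring, so the infimum is attained at some $f_j$. In characteristic zero the forms $df_j/f_j$ keep this property in a finite extension of the field, so the order does not change in such an extension.

\begin{lemma}
\label{lie}
A valuation $v$ of $\KK(G)$ is $(G\times G)$-invariant if and only if all vector fields from $\fg\oplus\fg$ have nonnegative order at $v$.
\end{lemma}

\begin{proof}
The conditions say that all subspaces $\{f\in\KK[G]\mid v(f)\ge b\}$ are stable under $G\times G$ and under its Lie algebra, respectively. These are equivalent because $G$ is connected.
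\end{proof}

\subsection{Finite generation}
\label{facts}
We use the following known results.
\begin{enumerate}[label=(F\arabic*)]
\item An $(L\times L)$-stable subalgebra $A\subseteq\KK[G]$ is finitely generated if and only if $A^V$ is \cite[Theorem~D.5]{Ti}.
\item In a finitely generated algebra graded by a lattice, the components with degrees in a rational polyhedral cone form a finitely generated subalgebra. If a normal projective variety $Y$ has a finitely generated Cox ring, then $\bigoplus_{d\in\ZZ^n}H^0(Y,\sum d_jE_j)$ is finitely generated for any prime divisors $E_1,\dots,E_n$ \cite[Chapter~1]{ADHL}.
\item A $\QQ$-factorial projective rational surface has a finitely generated Cox ring if its effective cone is rational polyhedral and all nef $\QQ$-divisors are semiample \cite[Corollary~2.6]{AHL}.
\item On a $\QQ$-factorial projective surface $Y$, the $K_Y$-negative extremal rays of the closed cone of curves are spanned by curves and do not accumulate in the open half-space $K_Y<0$ \cite[Theorem~3.2]{Fu}.
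\item Let $Z$ be a negative definite configuration of curves on a smooth projective rational surface. If no nonzero rational $2$-form is regular outside $Z$, then $Z$ can be contracted to rational singular points of a $\QQ$-factorial projective surface.
\end{enumerate}
The last statement is Artin's criterion~\cite[Theorem~2.3 and Corollary~2.6]{Ar}, since $H^1(\mathcal O_{Z'})$ is dual to $H^0(K+Z')=0$ for every effective divisor $Z'$ supported on $Z$.

\section{Classification results}

By a \emph{pair} $(\nu,p)$ we mean a valuation $\nu$ of $F$ and a vector $p\in N_\QQ$ such that $\langle p,u\rangle=\nu(\chi^u)$ for $u\in\Lambda$. A pair defines a valuation of $\KK(G)$ by
\begin{equation}
\label{vnup}
v_{\nu,p}\Bigl(\sum_{j}\sum_{u\in M'}g_jf_{j,u}\chi^u\Bigr)=\min_{j,u}\bigl(\nu(f_{j,u})+\langle p,u\rangle\bigr),
\end{equation}
where $\{g_j\}$ is a basis of $\KK[V]$ and $f_{j,u}\in F$. For $\delta\in\Delta$ and nontrivial $\nu$ with local coordinates $f_1,\dots,f_{c(G)}$, put
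\[
d_\delta(\nu)=-\min\bigl\{\nu(\chi^{-e_\delta}\,\delta f/f)\mid f=x_1,\dots,x_k,f_1,\dots,f_{c(G)}\bigr\}.
\]
For trivial $\nu$ put $d_\delta(\nu)=0$.

\begin{definition}
A pair $(\nu,p)$, and the valuation $v_{\nu,p}$, are \emph{admissible} if
\begin{equation}
\label{ineq}
\langle p,e_\delta\rangle\ge d_\delta(\nu)\ \text{ for all }\delta\in\Delta,\qquad \langle p,\alpha\rangle\le0\ \text{ for all roots }\alpha>0.
\end{equation}
An \emph{admissible set} is a finite set $\Sigma$ of admissible valuations that are all positive on some character of $G$. We put
\[
A_\Sigma=\{f\in\KK[G]\mid v(f)\ge0\ \text{ for all }v\in\Sigma\}
\]
and call $\Sigma$ \emph{minimal} if no proper subset gives the same algebra.
\end{definition}

\begin{theorem}
\label{main}
Let $G$ be a connected affine algebraic group.
\begin{enumerate}
\item The affine monoids with group of invertible elements $G$ are exactly the varieties $X_\Sigma=\Spec A_\Sigma$, where $\Sigma$ is admissible and $A_\Sigma$ is finitely generated. The comultiplication is restricted from $\KK[G]$. Each monoid comes from a minimal set, unique up to positive multiples of its elements.
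\item If $m(G)\le1$, then $A_\Sigma$ is finitely generated for every admissible set $\Sigma$.
\item If $m(G)\ge2$ and $G$ has a nontrivial character, then $A_\Sigma$ is not finitely generated for some admissible set $\Sigma$.
\end{enumerate}
\end{theorem}

If $G$ has no nontrivial characters, then $\Sigma$ is empty and the only monoid is $G$. By~(a), two monoids with group $G$ are isomorphic if and only if an automorphism of $G$ matches their minimal sets up to positive multiples.

\begin{corollary}
Every admissible set defines a monoid if $G$ has corank at most two, or if $G$ is not solvable and has corank at most four. In corank three the only exceptions are the solvable groups of positive rank whose weights $\chi_1,\chi_2,\chi_3$ are all zero or lie on one open ray.
\end{corollary}

\begin{proof}
The corank is $k$ plus the number of roots of $L$. If $k\le2$, then $c(G)=2$ forces all weights to vanish, so $m(G)\le1$. For $k=3$ the two listed cases are exactly those with $m(G)\ge2$.
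\end{proof}

Theorem~\ref{main} is proved in Sections~\ref{proofa}--\ref{proofc}. We now work it out in corank two. Such a group is either reductive, and then~\eqref{ineq} is the single inequality $\langle p,\alpha\rangle\le0$, or it is $\GG_a^2\leftthreetimes T$. In the latter case write $\chi^{e_i}=1/x_i$ and $\chi^{e_i'}=1/x_i'$.

\begin{theorem}
\label{corank2}
The affine monoids with group $G=\GG_a^2\leftthreetimes T$ are exactly the varieties $\Spec A_\Sigma$ with the comultiplication restricted from
\[
\chi^u\mapsto\chi^u\otimes\chi^u\prod_{i=1,2}(1\otimes\chi^{e_i}+\chi^{e_i'}\otimes1)^{a_i},\qquad u=(a_1,a_2,\lambda),
\]
where $\Sigma$ is an arbitrary finite set of valuations from the following list that are positive on a common character of $T$.
\begin{enumerate}
\item The monomial valuations $\chi^u\mapsto\langle p,u\rangle$ with $\langle p,e_i\rangle\ge0$ and $\langle p,e_i'\rangle\ge0$ for $i=1,2$.
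\item If $\beta_1\chi_1=\beta_2\chi_2\ne0$ with coprime positive integers $\beta_1,\beta_2$, and $s=x_1^{\beta_1}x_2^{-\beta_2}$, the $(T\times T)$-invariant valuations
\[
f(s)\chi^u\mapsto\ord_Pf+\langle p,u\rangle,
\]
where $P\in\KK^\times$, $\langle p,\beta_1e_1-\beta_2e_2\rangle=0$, and $\langle p,e_i\rangle\ge1$, $\langle p,e_i'\rangle\ge1$ for $i=1,2$.
\item If $\chi_1=\chi_2=0$, the $T$-invariant valuations given, up to interchanging $x_1$ and $x_2$, by
\[
f(x_1,x_2)\lambda(t)\mapsto\langle\kappa,\lambda\rangle-\deg_{x_1}f\bigl(x_1,\phi(x_1)+\zeta x_1^\gamma\bigr).
\]
Here $\kappa\in\Hom(\fX(T),\QQ)$, $\gamma\in\QQ_{\ge0}$, $\zeta$ is an indeterminate, and $\phi$ is a finite linear combination of powers of $x_1$ with rational exponents in $(\gamma,\gamma+1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The comultiplication restates the rule $x_i\mapsto x_i\otimes1+\chi_i\otimes x_i$. By Theorem~\ref{main} it remains to list the admissible valuations up to multiples. We have $\delta_i=\partial_i:=\partial/\partial x_i$ and $x_i'\delta_i'=x_i\partial_i$. The inequalities~\eqref{ineq} say that $\delta_i,\delta_i'$ have nonnegative order, see~\eqref{order} below. For monomial valuations this gives~(a).

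If $c(G)=0$, all valuations $v_{\nu,p}$ are monomial. Let $c(G)=1$, so that $F=\KK(s)$ for a monomial $s$. If $v_{\nu,p}$ is not monomial, we may assume that $\nu=\ord_P$ with $P\in\KK^\times$. Then $d_{\delta_i}(\nu)=d_{\delta_i'}(\nu)=1$ for each $x_i$ occurring in $s$. So these $x_i$ have negative values, while $\nu(s)=0$. Hence both variables occur in $s$, with exponents of opposite signs, and we get~(b).

Let $c(G)=2$. Then admissibility means that $\nu$ is a translation invariant valuation of $\KK(x_1,x_2)$, and $\nu(x_i)\le\nu(\partial_ix_i)=0$. If $\nu(x_1)=\nu(x_2)=0$, then $\nu$ has an invariant center in $\AA^2$, so $\nu$ is trivial. Otherwise we may assume that $\nu(x_1)=-1$. Any such valuation is given by a finite Puiseux sum $\phi+\zeta x_1^\gamma$, where the exponents of $\phi$ exceed $\gamma\in\QQ$; see~\cite[Chapter~4]{FJ}. It extends to a monomial valuation in a root of $x_1$ and in $z=x_2-\phi(x_1)$, with $\nu(z)=-\gamma$. Since $\partial_2z=1$ and $\partial_1z=-\phi'$, the two orders are nonnegative exactly when $\gamma\ge0$ and $\deg\phi\le\gamma+1$.
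\end{proof}

\begin{remark}
For a group of corank one or an active group, the same computation leaves only monomial valuations. Then $X_\Sigma$ is the toric variety whose cone is generated by $\Sigma$ and the coordinate functionals of $\ZZ^k$, and~\eqref{ineq} says that $e_i,e_i'$ are Demazure roots. This recovers the classifications in~\cite{Za} and~\cite{NZ}.
\end{remark}

\begin{example}
Let $T=(\KK^\times)^3$ and let $\chi_1=\chi_2=\chi$ be a nonconstant monomial in $t_1,t_2,t_3$ with nonnegative exponents. Take valuations $v_1,v_2,v_3$ of type~(b) at distinct points $P_1,P_2,P_3$, with $v_j(x_1)=v_j(x_2)=-1$, $v_j(t_j)=1$ and $v_j(t_i)=0$ for $i\ne j$. Put $\hat t_j=t_1t_2t_3/t_j$. Factoring binary forms into linear ones, we see that $A_\Sigma$ is generated by the $t_j$ and the functions $y_j=\hat t_j(x_1-P_jx_2)$. After rescaling the $y_j$, the monoid is the quadric $t_1y_1+t_2y_2+t_3y_3=0$ in $\AA^6$ with the multiplication
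\[
(t_j,y_j)*(t_j',y_j')=\bigl(t_jt_j',\ y_j\hat t_j'+\chi(t)\hat t_jy_j'\bigr).
\]
This variety is factorial and singular, so it is not toric.
\end{example}

\section{Proof of Theorem~\ref{main}(a)}
\label{proofa}

\subsection{Invariant valuations}

\begin{proposition}
\label{invariant}
The $(G\times G)$-invariant valuations of $\KK(G)$ are exactly the admissible ones.
\end{proposition}

\begin{proof}
We use twice the following form of descent along $V\to\mathrm{pt}$: for a vector space $Q$ with trivial action, every $V$-stable $\KK[V]$-submodule of $\KK[V]\otimes Q$ equals $\KK[V]\otimes Q_0$ for a subspace $Q_0\subseteq Q$.

Let $v$ be invariant. It is constant on the nonzero elements of any simple $(L\times L)$-submodule of $\KK[L]\subseteq\KK[G]$. Take a simple $L$-module with regular highest weight. The orbit maps of its highest vector and of the dual lowest vector are closed embeddings of $V^-$ and $V^+$. So $\KK[V]\subseteq\KK[\Omega]$ is generated by ratios of matrix coefficients of this module, and $v\ge0$ on $\KK[V]$. By descent, each subspace $\{v\ge b\}$ of $\KK[\Omega]=\KK[V]\otimes\KK[S]$ has the form $\KK[V]\otimes Q_b$. The space $Q_b$ is $(T\times T)$-stable, hence spanned by weight vectors. This means that $v=v_{\nu,p}$ with $\nu=v|_F$ and $\langle p,u\rangle=v(\chi^u)$.

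Now let $v=v_{\nu,p}$ for an arbitrary pair. It is invariant under $V$ and $T\times T$. By~\eqref{vnup}, the order of $\delta\in\Delta$ can be computed on weight vectors $f\chi^u$. Together with subsection~\ref{val} this gives
\begin{equation}
\label{order}
\ord_v\delta=\langle p,e_\delta\rangle-d_\delta(\nu).
\end{equation}

The module of vector fields on $\Omega$ is $\KK[V]\otimes Q$, where $Q$ is the space of $V$-invariant fields. An element of $Q$ has the form $\delta+\sum f_j\zeta_j$, where $\delta$ is a derivation of $\KK[S]$, $f_j\in\KK[S]$, and $\{\zeta_j\}$ is a basis of invariant fields on $V$. Applying it to $\KK[S]$ and to coordinates on $V$, and using~\eqref{vnup}, we see that its order is nonnegative if and only if
\begin{equation}
\label{slice}
\ord_v\delta\ge0\quad\text{and}\quad v(f_j)\ge0\ \text{ for all }j.
\end{equation}
The fields of nonnegative order form a $V$-stable $\KK[V]$-submodule, and the space $\fg\oplus\fg$ is $V$-stable. So by descent and Lemma~\ref{lie}, $v$ is invariant if and only if the restriction to $\{1\}\times S$ of every field from $\fg\oplus\fg$ satisfies~\eqref{slice}.

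The fields coming from $V$ and $T\times T$ impose no condition. Those from $\fu\oplus\fu$ restrict to $\delta_i$ and $\delta_i'$. Finally, let $\alpha>0$ and let $n=n_\alpha(\eps)$ parametrize $V_\alpha$. For $g\in U$ we have
\[
n\cdot gt=(ngn^{-1})\,t\cdot n_\alpha\bigl(\alpha(t)^{-1}\eps\bigr).
\]
So left multiplication by $V_\alpha$ gives the conditions $\ord_v\delta_\alpha\ge0$ and $\langle p,\alpha\rangle\le0$. Symmetrically, right multiplication by $V_{-\alpha}$ gives $\ord_v\delta'_\alpha\ge0$ and $\langle p,\alpha\rangle\le0$. By~\eqref{order}, all these conditions together are~\eqref{ineq}.
\end{proof}

\subsection{Monoids}
Let $X$ be an affine monoid with group $G$, and let $\Sigma(X)$ be the set of valuations of the prime divisors in $X\setminus G$. They are invariant, hence admissible. There is a closed embedding of $X$ into a matrix monoid, and $G$ is the set of invertible matrices in $X$ \cite[Chapter~3]{Pu}. The determinant is thus a character positive on $\Sigma(X)$. Since $X$ is normal, $\KK[X]=A_{\Sigma(X)}$.

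Conversely, let $\Sigma$ be admissible and positive on a character $\psi$. The algebra $A_\Sigma$ is integrally closed and $(G\times G)$-stable, and $A_\Sigma[\psi^{-1}]=\KK[G]$. If it is finitely generated, then $X_\Sigma$ is a normal affine group embedding of $G$. So it is a monoid with group of invertible elements $G$ by~\cite[Proposition~1]{Ri}.

The Krull domain $A_\Sigma$ is the intersection of the valuation rings of $\Sigma$ and of the prime divisors of $G$. Such a defining family contains all localizations at height one primes~\cite[Theorem~12.3]{Ma}. Hence $\Sigma$ contains $\Sigma(X_\Sigma)$ up to multiples, and it is minimal exactly when it has no other elements. This proves~(a).

\section{A class of rational surfaces}
\label{surfaces}

In this section $F=\KK(s,q)$ is a rational function field in two variables and $\theta=q\,\partial/\partial q$. Fix $\gamma\in\QQ$ and put $y=qs^\gamma$; we only use values of valuations on $y$. A valuation $\nu$ of $F$ is \emph{vertical} if it is nontrivial on $\KK(s)$. It then lies over a point $P\in\PP^1$. Let $\mu(\nu)$ be its value on a local parameter at $P$, and put
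\[
\rho(\nu)=\frac{\ord_\nu\theta-\nu(y)}{\mu(\nu)}.
\]
This number does not change when $\nu$ is rescaled. For $P\in\KK^\times$ the valuation of the curve $\{s=P\}\subseteq(\KK^\times)^2$ is called \emph{standard}. It has $\mu=1$ and $\rho=\nu(y)=0$.

\begin{proposition}
\label{surface}
Let $0\le\tau\le1$. Let $\cE$ be a finite set of vertical valuations with value group $\ZZ$, each of which satisfies one of the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $\nu$ lies over $0$ or $\infty$, and $\rho(\nu)\ge0$;
\item $\nu$ lies over $0$ or $\infty$, $\ord_\nu\theta=0$ and $0<\nu(y)\le\tau$;
\item $\nu$ lies over a point of $\KK^\times$, and $\rho(\nu)\ge\tau$.
\end{enumerate}
Then $F$ has a normal projective model $Y$ with finitely generated Cox ring on which all valuations from $\cE$ and all curves of $(\KK^\times)^2$ appear as prime divisors.
\end{proposition}

The proof occupies the next three subsections.

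\subsection{The model}
Adding monomial valuations with $\nu(s)=\pm1$ and $\nu(q)\ll0$, we may assume that $\cE$ has elements over both $0$ and $\infty$. Take a smooth projective model over $\PP^1$ on which $\cE$ and all standard valuations appear. The other vertical curves form proper parts of finitely many fibers, so they are negative definite. Every nonzero $2$-form has a horizontal pole, since the general fiber is $\PP^1$. By~(F5) we may contract these curves. We get a $\QQ$-factorial projective surface $Y\to\PP^1$ whose vertical curves are exactly the standard ones and those from $\cE$.

Let $\Phi$ be the class of a fiber, and let $H$ and $H_0$ be the horizontal curves $q=\infty$ and $q=0$. The letter $E$ always denotes a vertical curve, with invariants $\mu_E$, $\rho_E$. We call $E$ \emph{extreme} if it lies over $0$ or $\infty$, and \emph{special} if it is neither extreme nor standard. Extreme curves satisfy $\mu_E\rho_E\ge-\tau$. Put
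\[
W=H+\sum\mu_E\rho_EE.
\]

The derivation $\partial/\partial q$ has order $\mu_E\rho_E+\gamma\ord_Es$ along $E$. Applying it $n$ times to a polynomial $f\in\KK(s)[q]$ of degree $n$ with leading coefficient $g$, we get
\begin{equation}
\label{leading}
\ord_Ef\le\ord_E(gs^{-n\gamma})-n\mu_E\rho_E.
\end{equation}
If $f$ is the equation of a horizontal curve $C\ne H$, then $\Div f=C-nH+\sum\ord_E(f)E$. Hence
\begin{equation}
\label{curve}
C\sim_\QQ nW+(\text{an effective vertical $\QQ$-divisor}),\qquad n=C\cdot\Phi.
\end{equation}

Consider the form $\omega=dq\wedge ds/s$. The horizontal part of its divisor is $-2H$. Choose formal coordinates $z,w$ at a general point of $E$ such that $z^{\mu_E}$ is a local parameter of the base. Then $\partial/\partial q=h\,\partial/\partial w$, where $\ord_Eh$ is the order of $\partial/\partial q$, and $\omega=h^{-1}dw\wedge ds/s$. Therefore
\begin{equation}
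\label{omega}
\ord_E\omega=\begin{cases}-\mu_E\rho_E-\gamma\ord_Es-1&\text{if $E$ is extreme},\\ -\mu_E\rho_E+\mu_E-1&\text{otherwise},\end{cases}
\end{equation}
and so
\begin{equation}
\label{canonical}
-K_Y\sim_\QQ H+W+\sum_{E\text{ extreme}}E-\sum_{E\text{ special}}(\mu_E-1)E.
\end{equation}

\subsection{Poles of $2$-forms}

\begin{lemma}
\label{forms}
Let $D$ be a nef real divisor class on $Y$ with $D\cdot\Phi=1$ and $K_Y\cdot D\ge0$.
\begin{enumerate}
\item If $\tau>0$, then $D\cdot W>0$.
\item Every nonzero rational $2$-form has a pole along a horizontal curve other than $H$, or along a vertical curve $E$ with $D\cdot E>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
b=\sum_{E\text{ extreme}}D\cdot E,\qquad j=\sum_{E\text{ special}}\mu_E\,D\cdot E,\qquad r=\sum_E\mu_E\rho_E\,D\cdot E.
\]
Then $b>0$ and $r\ge\tau(j-b)$. We claim that $j>b$ if $\tau>0$. By~\eqref{canonical},
\[
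0\ge-K_Y\cdot D=2D\cdot H+\bigl(r-\tau(j-b)\bigr)+(1-\tau)(b-j)+\sum_{E\text{ special}}D\cdot E.
\]
If $j\le b$, all four terms are nonnegative, so they vanish. Then $D$ is orthogonal to $H$ and to the special curves, and each extreme curve with $D\cdot E>0$ is of type~(ii) with $\ord_Ey=\tau$. Intersecting $D$ with $\Div y=H_0-H+\sum\ord_E(y)E$ gives $0=D\cdot H_0+\tau b>0$. This contradiction proves the claim. Now $D\cdot W=D\cdot H+r>0$, which is~(a).

In the fiber over each $P\in\PP^1$ choose a component $E_P$ with $D\cdot E_P>0$. Over $\KK^\times$ take a special one whenever possible, and over $0$ and $\infty$ take one with the largest $\mu_E$. Let $J$ be the number of special curves chosen, and put $B=1/\mu_{E_0}+1/\mu_{E_\infty}$. In each fiber the numbers $\mu_E\,D\cdot E$ add up to $1$, so $J\ge j$ and $B\le b$. Thus $\tau=0$ or $J>B$.

Suppose that $f\omega$ violates~(b). Then $f\in\KK(s)[q]$. Let $n$ be its degree and $g$ its leading coefficient, and put $\tilde g=gs^{-(n+1)\gamma}$ and $x=(n+1)\tau$. Regularity along $E_P$, together with~\eqref{leading} and~\eqref{omega}, gives
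\begin{align*}
\ord_P\tilde g&\ge(n+1)\rho_{E_P}+1/\mu_{E_P}\ge(1-x)/\mu_{E_P}&&\text{for }P=0,\infty,\\
\ord_P\tilde g&>(n+1)\rho_{E_P}-1&&\text{for }P\in\KK^\times.
\end{align*}
In the second line $\ord_P\tilde g$ is an integer. So it is nonnegative if $E_P$ is standard, and at least $\lfloor x\rfloor$ if $E_P$ is special. Summing over $P$, we obtain
\[
0\ge B(1-x)+J\lfloor x\rfloor.
\]
The right-hand side equals $B>0$ if $\tau=0$, and is at least $B(1-x+\lfloor x\rfloor)>0$ if $J>B$. This contradiction proves~(b).
\end{proof}

\subsection{The cones of divisors}
We check the conditions of~(F3). Numerical and $\QQ$-linear equivalence coincide on $Y$, since $Y$ is rational.

\emph{Step 1. Let $D\ne0$ be a nef real class with $D^2=0$, assumed rational if $\tau=0$. Then $K_Y\cdot D<0$.}

If $D\cdot\Phi=0$, then $D$ is a multiple of $\Phi$ by the Hodge index theorem, and $K_Y\cdot\Phi=-2$. So let $D\cdot\Phi=1$ and suppose that $K_Y\cdot D\ge0$. By~\eqref{curve}, the rational polyhedral cone generated by $W$ and the vertical curves contains all ample classes, hence all nef classes. So $D\equiv W+D'$ with $D'$ effective and vertical. If $\tau>0$, then $D^2\ge D\cdot W>0$ by Lemma~\ref{forms}(a), a contradiction.

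If $\tau=0$, then $W$ is effective. We may therefore take $D$ to be an effective $\QQ$-divisor supported on $H$ and vertical curves. Its components are orthogonal to $D$, since $D^2=0$. Let $\tilde D$ be its pullback to a resolution $\tilde Y$. For sufficiently divisible $n>0$ the Riemann--Roch theorem gives $h^0(K_{\tilde Y}+n\tilde D)\ge1+nK_Y\cdot D/2\ge1$. So some nonzero $2$-form has all its poles on $Y$ in the support of $D$, contrary to Lemma~\ref{forms}(b).

\emph{Step 2. The effective cone is rational polyhedral.}

If $\tau=0$, it is generated by $H$ and the vertical curves, by~\eqref{curve}. Let $\tau>0$. The Picard number is at least two, so an extremal ray of the closed cone of curves has nonpositive square. If it is negative on a curve, it is spanned by that curve. Otherwise it is nef with square zero, and it is spanned by a curve by Step~1 and~(F4). If there were infinitely many extremal rays, they would accumulate at a ray with nonpositive square. This ray would be nef, since each curve is negative on at most one extremal ray. By Step~1 it would be $K_Y$-negative, contrary to~(F4).

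\emph{Step 3. Every nef $\QQ$-divisor $D\ne0$ is semiample.}

Let $\tilde D$ be the pullback of $D$ to $\tilde Y$. If $D^2=0$, then Step~1 and the Riemann--Roch theorem show that a multiple of $\tilde D$ has a nonzero moving part. This part is orthogonal to $\tilde D$, hence proportional to $\tilde D$ by the Hodge index theorem. It has square zero, so it has no base points.

Let $D^2>0$ and $D\cdot\Phi=1$. The curves orthogonal to $\tilde D$ form a negative definite configuration $Z$. Suppose that a nonzero $2$-form is regular outside $Z$. Then $K_Y\cdot D\ge0$. Every horizontal curve $C\ne H$ satisfies $D\cdot C>0$. For $\tau>0$ this follows from~\eqref{curve} and Lemma~\ref{forms}(a). For $\tau=0$, formula~\eqref{curve} gives $C^2\ge0$, and the Hodge index theorem applies. So the form contradicts Lemma~\ref{forms}(b). By~(F5) we can contract $Z$. Then $\tilde D$ is the pullback of a $\QQ$-Cartier divisor, which is ample by the Nakai--Moishezon criterion. Proposition~\ref{surface} is proved.

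\section{Proof of Theorem~\ref{main}(b)}
\label{proofb}

We return to the notation of Section~\ref{groups}. The first subsection reduces the statement to the existence of a suitable model of $F$. The other two construct this model when $c(G)=2$.

\subsection{Reduction to the field $F$}
\label{reduction}
The prime divisors in $G\setminus\Omega$ correspond to the simple roots $\alpha$. Let $w_\alpha$ be their valuations. In the subgroup of type $\SL_2$ attached to $\alpha$, the curve
\[
\begin{pmatrix}\eps&-1\\1&0\end{pmatrix}=n_{-\alpha}(\eps^{-1})\,\alpha^\vee(\eps)\,n_\alpha(-\eps^{-1})
\]
meets the corresponding Bruhat cell of $L$ transversally at $\eps=0$. So the value of $w_\alpha$ on a weight vector of $\KK(G)^V$ is its order in $\eps$ on the product of a general element of $U$ with this curve. Moving $n_{-\alpha}(\eps^{-1})$ to the left, we get
\begin{equation}
\label{color}
w_\alpha(f)=-\deg_{\delta_{-\alpha}}f\ \text{ for }f\in F,\qquad w_\alpha(\lambda)=\langle\alpha^\vee,\lambda\rangle\ \text{ for }\lambda\in\fX(T).
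\end{equation}
Here $\deg_\delta$ is the degree function of a locally nilpotent derivation $\delta$, extended to fractions.

Let $\Sigma$ be admissible. Denote by $\Sigma^+$ the finite set consisting of $\Sigma$, the $w_\alpha$, and the valuations $\ord_{x_i}$ of the divisors $x_i=0$. The algebra $A_\Sigma^V$ is spanned by the products $f\chi^u$, with $f\in\KK[\Lambda]$ and $u\in M'$, on which all $w\in\Sigma^+$ are nonnegative.

\begin{lemma}
\label{model}
Suppose that $F$ has a normal projective model $Y$ with finitely generated Cox ring on which all prime divisors of $\Spec\KK[\Lambda]$ and, up to multiples, all nontrivial restrictions $w|_F$, $w\in\Sigma^+$, appear as prime divisors. Then $A_\Sigma$ is finitely generated.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_n$ be the prime divisors of $Y$ that represent some $w|_F$ or do not come from $\Spec\KK[\Lambda]$. By~(F2), the algebra
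\[
\bigoplus_{d\in\ZZ^n,\ u\in M'}H^0\Bigl(Y,\sum d_jE_j\Bigr)\chi^u
\]
is finitely generated. So is its subalgebra defined by the following inequalities on $(d,u)$:
\begin{itemize}
\item $d_j\le0$ if $E_j$ comes from $\Spec\KK[\Lambda]$;
\item $b\,d_j\le w(\chi^u)$ if $w\in\Sigma^+$ and $w|_F=b\ord_{E_j}$ with $b>0$;
\item $0\le w(\chi^u)$ if $w\in\Sigma^+$ and $w|_F$ is trivial.
\end{itemize}
Forgetting $d$ maps this subalgebra to $A_\Sigma^V$. The map is onto, because $f\chi^u\in A_\Sigma^V$ comes from the degree with $d_j=-\ord_{E_j}f$. Now apply~(F1).
\end{proof}

If $c(G)\le1$, we take for $Y$ a point or $\PP^1$. So from now on $c(G)=2$ and $\Lambda$ contains a nonzero nonnegative vector.

\subsection{Choice of coordinates}
Subsection~\ref{reduction} remains valid if the $x_i$ are replaced by other coordinates on $U$ with the same weights. We write $\partial_i=\partial/\partial x_i$.

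\begin{lemma}
\label{coordinates}
After such a replacement there is a nonzero nonnegative vector $a\in\Lambda\otimes\QQ$ with the following properties.
\begin{enumerate}
\item If $a_n>0$, then $\delta_n=\partial_n$.
\item For a simple root $\alpha$, the derivation $\delta_{-\alpha}$ is zero or has one of the following forms, with distinct indices and $b,b'\in\KK^\times$:
\begin{enumerate}[label=(\Roman*)]
\item $bx_i\partial_j$;
\item $bx_i\partial_j+b'x_{i'}\partial_{j'}$, where $a_i+a_{i'}=a_j+a_{j'}$;
\item $bx_i\partial_h+b'x_h\partial_j$, where $a_i=a_j$ and $a_h=0$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any nonzero nonnegative relation $a$. Its coordinate sum is positive, so the relations with zero sum form a lattice $\Lambda_1$ of rank one.

Decompose $\fu$ into simple modules over the group generated by $T$ and $V_{\pm\alpha}$. Let $d_1+1,d_2+1,\dots$ be their dimensions and $d=\sum d_n$. Adjacent weights in these modules differ by $\alpha$, which gives $d-1$ independent elements of $\Lambda_1$. So $d\le2$. If $d\le1$, then $\delta_{-\alpha}$ is zero or of the form~(I). If $d=2$, then $\Lambda_1$ is generated by a relation $\chi_i-\chi_j=\chi_{i'}-\chi_{j'}$ or $\chi_i+\chi_j=2\chi_h$, which we call the \emph{string relation}. It does not depend on $\alpha$. In this case no two weights coincide, so our basis is adapted to the decomposition and $\delta_{-\alpha}$ has the form~(II) or~(III). Pairing $\sum a_n\chi_n=0$ with $\alpha^\vee$ gives $a_i=a_j$ in cases~(I) and~(III), and $a_i+a_{i'}=a_j+a_{j'}$ in case~(II). In case~(III) we reach $a_h=0$ by adding a multiple of the string relation. This proves the lemma if $U$ is commutative.

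Let $U$ be noncommutative. Each nonzero structure constant of $\fu$ gives a relation $\chi_i+\chi_j=\chi_l$, where $\xi_l$ lies in a later summand than $\xi_i$ and $\xi_j$. Two different relations of this kind, or one of them and a string relation, would span $\Lambda\otimes\QQ$. In either case both relations hold for some positive degrees of the variables that are constant on the summands. Indeed, a string relation holds automatically. For the others, give degree one to the summands containing no $\xi_l$ and solve for the remaining degrees in order. This contradicts the existence of $a$.

So there is no string relation, and the only nonzero bracket of basis vectors is $[\xi_i,\xi_j]=b\xi_l$. Subtracting from $a$ a multiple of the corresponding relation, and interchanging $i$ and $j$ if necessary, we may assume that $a_j=0$. We have $\delta_n=\partial_n$ for $n\ne i,j$, and $\delta_i=\partial_i+\frac b2x_j\partial_l$. If $a_i=0$, we are done.

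Let $a_i>0$. The span of $\xi_i,\xi_j$ is the sum of the noncentral summands, and $\KK\xi_l=[\fu,\fu]$ is a summand. A nontrivial action of $V_{-\alpha}$ on the former would give $a_i=a_j$. So no $\delta_{-\alpha}$ involves $x_i$, $x_j$ or $x_l$. Replacing $x_l$ by $x_l-\frac b2x_ix_j$ gives~(a) and preserves~(b).
\end{proof}

\subsection{The hypotheses of Proposition~\ref{surface}}
Let $n_i\ge0$ generate the image of the $i$-th coordinate map $\Lambda\to\ZZ$. Renumber the variables and rescale $a$ so that
\[
a_1=n_1\ge1\quad\text{and}\quad a_i\le n_i\ \text{ for all }i.
\]
Choose monomials $s,q$ that form a basis of $\Lambda$, such that $x_1$ does not occur in $s$ and has exponent $n_1$ in $q$. Then $y:=\prod x_i^{a_i}$ equals $qs^\gamma$ for some $\gamma\in\QQ$, and $x_1\partial_1$ restricts to $n_1\theta$ on $F=\KK(s,q)$. Put
\[
\tau=\max\{a_i/n_i\mid x_i\text{ occurs in }s\}\in[0,1].
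\]

A nontrivial valuation of $F$ that is not vertical is a point of the generic fiber of $Y\to\PP^1$, so it appears on the surface $Y$ of Section~\ref{surfaces}. By Lemma~\ref{model}, it suffices to show that each vertical restriction $w|_F$, $w\in\Sigma^+$, satisfies (i), (ii) or (iii) after normalization.

\emph{The valuations $\ord_{x_i}$.} The restriction is vertical only if $x_i$ occurs in $s$. The normalized restriction $\nu$ is monomial, lies over $0$ or $\infty$, and has $\ord_\nu\theta=0$ and $\nu(y)=a_i/n_i\in[0,\tau]$. So (i) or (ii) holds.

\emph{The valuations $w\in\Sigma$.} If $a_i>0$, then $\ord_w\partial_i\ge0$ by Lemma~\ref{coordinates}(a), and in particular $w(x_i)\le0$. Since $a_1\ge1$, we have
\begin{equation}
\label{gain}
\ord_{w|_F}\theta-w(y)\ge w(x_1)-\sum_ia_iw(x_i)\ge-\sum_{i\ne1}a_iw(x_i)\ge0.
\end{equation}
This gives~(i) if $w|_F$ lies over $0$ or $\infty$. Let it lie over $P\in\KK^\times$, so that $w(s)=0$. If $x_i$ occurs in $s$ and $a_i>0$, then $\partial_i(s-P)$ is a nonzero multiple of $s/x_i$. Hence $-w(x_i)\ge w(s-P)=\mu(w|_F)$, and~\eqref{gain} yields $\rho(w|_F)\ge a_i\ge a_i/n_i$. So~(iii) holds.

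\emph{The valuations $w=w_\alpha$.} We use~\eqref{color} and Lemma~\ref{coordinates}(b). If $\delta_{-\alpha}=0$, the restriction is trivial. In case~(I) it is monomial with $w(y)=-a_j\le0$, so it satisfies~(i) if it is vertical.

In case~(II) put $z=x_ix_{j'}/(x_jx_{i'})$ and $\ell=1$. In case~(III) put $z=x_ix_j/x_h^2$ and $\ell=2$. Then $z$ is a primitive monomial of $\Lambda$ and $w(z)=0$. The derivation $\delta_{-\alpha}$ annihilates $bx_ix_{j'}-b'x_jx_{i'}$, respectively $2bx_ix_j-b'x_h^2$. Hence $w(z-P)=\ell$ for some $P\in\KK^\times$. Moreover, $-w(y)$ equals $a_j+a_{j'}=a_i+a_{i'}$, respectively $2a_j=2a_i$. So
\begin{equation}
\label{colorgain}
-w(y)\ge\ell a_n\quad\text{for every $x_n$ occurring in $z$}.
\end{equation}

If $x_1$ does not occur in $z$, then $s=z^{\pm1}$, so $w|_F$ lies over $\KK^\times$ and $\mu(w|_F)=\ell$. Also $x_1\partial_1$ commutes with $\delta_{-\alpha}$, so $\theta$ has nonnegative order. Now~\eqref{colorgain} gives~(iii).

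If $x_1$ occurs in $z$, then $w(y)\le-\ell$ by~\eqref{colorgain}. Since $z$ and $s$ span $\Lambda\otimes\QQ$ and $w(z)=0$, we get $w(s)\ne0$, so $w|_F$ lies over $0$ or $\infty$. We have $(\ad\delta_{-\alpha})^{\ell+1}(x_1\partial_1)=0$. Therefore $x_1\partial_1$ raises $\deg_{\delta_{-\alpha}}$ by at most $\ell$, and $\theta$ has order at least $-\ell$. This gives~(i) and completes the proof of Theorem~\ref{main}(b).

\section{Proof of Theorem~\ref{main}(c)}
\label{proofc}

\begin{proposition}
\label{universal}
Let $G$ have a nontrivial character $\psi$. Let $Y$ be a smooth projective rational variety of dimension $m(G)\ge1$ and $D$ an effective divisor on $Y$. Then there are an admissible set $\Sigma$, a grading of $A_\Sigma^V$ by a lattice, and a nonzero degree $u$ such that
\[
\bigoplus_{n\ge0}(A_\Sigma^V)_{nu}\cong\bigoplus_{n\ge0}H^0(Y,nD).
\]
\end{proposition}

\begin{proof}
\emph{The grading.} We first assign positive integer degrees to the $x_i$, constant on the summands, and degree zero to $\fX(T)$, so that two conditions hold. All $\delta_i,\delta_i'$ strictly lower the degree, and the lattice $\Lambda_0$ of relations of degree zero has rank $m(G)$.

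Suppose that there is a nonzero nonnegative relation. By the Campbell--Hausdorff formula, $\delta_ix_j$ is a polynomial in the coordinates of the summands preceding that of $x_j$, and similarly for $\delta_i'x_j'$. So it suffices to let the degrees grow quickly along the summands. The nonnegative relation has positive degree, so $\Lambda_0$ has rank $c(G)-1$. If there is no such relation, some cocharacter $\kappa$ of $T$ is positive on all $\chi_i$. Summing over the Weyl group makes it central in $L$. Put $\deg x_i=\langle\kappa,\chi_i\rangle$. Then $\delta_i,\delta_i'$ are homogeneous of degree $-\deg x_i$, and $\Lambda_0=\Lambda$.

The weight and the degree together grade $\KK[S]$ by the lattice $M/\Lambda_0$. Below, ``homogeneous'' refers to this grading. The degree comes from a $\KK^\times$-action on the variety $G=U\times L$ commuting with $L\times L$, so $\KK[G]^V$ is a graded subalgebra. The field $F_0$ of fractions of $\KK[\Lambda_0]$ is rational of transcendence degree $m(G)$. We identify it with $\KK(Y)$ and get a dominant rational map $\pi\colon G\dashrightarrow Y$.

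\emph{A function vanishing on $D$.} Since $\KK[S]$ is factorial, the divisor $\pi^*D$ has a homogeneous equation on $S$. Multiply it by $x_1$ and by a high power of a regular dominant character. By~\eqref{color}, we obtain a homogeneous function $\phi\in\KK[G]^V$ with $\deg\phi>0$ and $\Div\phi\ge\pi^*D$. So $\phi^nH^0(Y,nD)\subseteq\KK[G]$.

The map $\pi$ is a smooth morphism on a dense open subset of $\{\phi\ne0\}$, with open image $Y'$. Let $\cE$ consist of the components of $D$ and of the prime divisors of $Y$ outside $Y'$. If $f\in F_0$ and $f\phi^n\in\KK[G]$, then all poles of $f$ belong to $\cE$.

\emph{The valuations.} For each $E\in\cE$, extend $\ord_E$ monomially from $F_0$ to $\KK(S)$ along a complement of $\Lambda_0$ in $M$, and then to $\KK(G)$ by~\eqref{vnup}. Call the result $v_E$. We may add to its values on homogeneous functions any linear form $l\colon M/\Lambda_0\to\QQ$. This preserves $v_E|_{F_0}$ and adds $l(e)$ to the order of a homogeneous derivation of degree $e$. All these orders are finite by subsection~\ref{val}.

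We make three such changes. The first makes $v_E(\psi)>0$. Next we subtract a large multiple of $\langle\varrho,\lambda+\lambda'\rangle$, where $(\lambda,\lambda')$ is the weight and $\varrho$ is the sum of the positive coroots. The derivations $\delta_\alpha$ and $\delta'_\alpha$ preserve $\deg$ and shift weights by $(-\alpha,0)$ and $(0,-\alpha)$. So for $\alpha>0$ their orders become nonnegative and $v_E(\alpha)$ becomes nonpositive, while $v_E(\psi)$ is unchanged. Finally we subtract a large multiple of $\deg$. This preserves the previous conditions and makes the orders of all homogeneous components of $\delta_i,\delta_i'$ nonnegative. By~\eqref{order}, the set $\Sigma=\{v_E\mid E\in\cE\}$ is now admissible. It stays admissible if we subtract further positive multiples of $\deg$.

Let $d_E$ be the coefficient of $E$ in $D$. Multiplying $\phi$ by a power of $\psi$, we may assume that $v_E(\phi)\ge d_E$ for all $E\in\cE$. Since $\deg\phi>0$, subtracting from each $v_E$ a suitable nonnegative multiple of $\deg$ gives $v_E(\phi)=d_E$.

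The algebra $A_\Sigma^V$ is graded. Let $u$ be the degree of $\phi$ in $M/\Lambda_0$. For $f\in F_0$, we have $f\phi^n\in A_\Sigma$ if and only if $f\phi^n\in\KK[G]$ and $\ord_Ef+nd_E\ge0$ for all $E\in\cE$. By the choice of $\phi$ and $\cE$, this means that $f\in H^0(Y,nD)$.
\end{proof}

Zariski constructed an effective divisor on a blow-up $Y_0$ of $\PP^2$ in twelve points whose section ring is not finitely generated; see~\cite[Section~2.3.A]{La}. The construction only needs a point of infinite order on a smooth cubic, so it works over $\KK$. For $m(G)\ge2$, apply Proposition~\ref{universal} to the pullback of this divisor to $Y_0\times\PP^{m(G)-2}$. A Veronese subalgebra of $A_\Sigma^V$ is then not finitely generated. Hence neither is $A_\Sigma^V$, nor, by~(F1), is $A_\Sigma$. This completes the proof of Theorem~\ref{main}.

\end{document}
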